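\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage{a4wide}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{A short proof of freeness for the Hecke algebras of the finite quotients of the braid group on 3 strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We give a short proof that a generic relation of degree $2,3,4$ or $5$, imposed on the generators of the braid group on 3 strands, defines an algebra that is free of rank $6,24,96$ or $600$ over its ring of parameters. This is the freeness conjecture of Brou\'e, Malle and Rouquier for the groups $\mathfrak{S}_3$, $G_4$, $G_8$ and $G_{16}$, whose last two cases are due to Chavli. Our argument works over $\ZZ$, treats the four degrees at once and needs no computer. In place of the search for a basis, two trace identities show that the regular representation of every specialization deforms with the parameters.

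\section{Introduction}
\indent

In 1957 H.~S.~M.~Coxeter studied the groups obtained from the braid groups by prescribing the order of the generators (see \cite{Cox}). For the group $B_3=\langle s_1,s_2\mid s_1s_2s_1=s_2s_1s_2\rangle$ and for $k\geq2$, the quotient $W_k$ by the relations $s_1^k=s_2^k=1$ is finite exactly when $k\leq5$. The groups $W_2,\dots,W_5$ are the complex reflection groups $\mathfrak{S}_3$, $G_4$, $G_8$ and $G_{16}$, of orders $6$, $24$, $96$ and $600$.

One can deform these groups by allowing the generators to satisfy an arbitrary equation of degree $k$. More precisely, let
$$R_k=\ZZ[a_{k-1},\dots,a_1,a_0^{\pm1}],\qquad p(X)=X^k-a_{k-1}X^{k-1}-\dots-a_1X-a_0.$$
The \emph{generic Hecke algebra} of $W_k$ is $H_k=R_kB_3/\big(p(s_1),p(s_2)\big)$. Every representation of $B_3$ of dimension at most 5, and in particular each of those classified by I.~Tuba and H.~Wenzl in \cite{TW}, comes from a specialization of one of these algebras.

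M.~Brou\'e, G.~Malle and R.~Rouquier conjectured in \cite{BMR} that the generic Hecke algebra of any complex reflection group is a free module, with rank the order of the group. For $H_2$ this is classical, and for $H_3$ we refer to \cite{BM}, \cite{Fu} and \cite{Ma1}. E.~Chavli settled $H_4$ and $H_5$ in \cite{Ch}. She finds a spanning set of $|W_k|$ elements by a long sequence of rewritings, separate for each algebra, and obtains linear independence from the monodromy construction of \cite{BMR}. The later proofs of S.~Tsuchioka \cite{Ts} and of E.~Chavli, M.~Chlouveraki, G.~Pfeiffer and K.~Psaromiligkos \cite{CCPP} cover many more groups, and are carried out by computer. There is also a conceptual proof, explained by P.~Etingof in \cite{Et}. It rests on the work of I.~Losev \cite{Lo}, which uses Cherednik algebras, and it applies only over a field of characteristic zero.

This leaves the question of whether freeness over $\ZZ$ has an explanation that avoids these calculations. The purpose of this paper is to give one, and thus to reprove the main theorem of \cite{Ch}:

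\begin{thm}\label{main}
For $2\leq k\leq5$, the $R_k$-module $H_k$ is free, and its rank is $|W_k|$.
\end{thm}

Tits' deformation theorem (see \cite{GP}, \S7.4) then gives, as usual:

\begin{cor}
Over an algebraic closure of the field of fractions of $R_k$, the algebra $H_k$ becomes isomorphic to the group algebra of $W_k$.
\end{cor}

The proof consists in showing that $H_k$ is finitely generated and projective. The first property is due to P.~Etingof and E.~Rains (\cite{ER1}, \cite{ER2}). I.~Marin wrote out their argument over $\ZZ$ and observed that only flatness then remains to be proved (\cite{Ma2}, \S2). Sections \ref{prel} and \ref{fin} adapt these known arguments to $B_3$, and we include them so that nothing about Hecke algebras has to be quoted.

Our contribution is the proof of projectivity in section \ref{def}. We write the braid relation as $sys=y^2$. For a fixed matrix $s$, this equation in $y$ has a self-adjoint linearization, so that the obstructions to deforming a solution are dual to its first order deformations. For the regular representation all first order deformations are trivial, and the obstructions vanish as a result. The duality behind this is a familiar feature of critical loci and of Calabi--Yau geometry in dimension three (see \cite{Th} and \cite{Gi}, and \cite{Da} for group algebras of some 3-manifolds). We borrow only the idea, and we do not know of an earlier application of it to the freeness conjecture.

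Apart from elementary algebra and the orders of the groups $W_k$, we use three classical results: the word property of Coxeter groups, and two theorems of Grothendieck and Bass on projective modules. They are stated where they are needed.

\section{Preliminaries}
\label{prel}
\indent

We fix $k\in\{2,3,4,5\}$. It is convenient to split the polynomial $p$. Let $S=\ZZ[u_1^{\pm1},\dots,u_k^{\pm1}]$, and embed $R_k$ in $S$ by requiring that
$$p(X)=(X-u_1)\cdots(X-u_k).$$
A polynomial ring in $k$ variables is free of rank $k!$ over its subring of symmetric polynomials. Inverting $a_0=\pm u_1\cdots u_k$, we see that $S$ is a free $R_k$-module of rank $k!$. We put $\tilde H_k=H_k\otimes_{R_k}S$.

In $B_3$ we shall use the elements
$$s=s_1,\qquad y=s_1s_2,\qquad x=sy,\qquad z=y^3.$$

\begin{lem}\label{pres}
We have $B_3=\langle s,y\mid sys=y^2\rangle=\langle x,y\mid x^2=y^3\rangle$, and $z$ is central. An $\tilde H_k$-module is the same thing as an $S$-module with two automorphisms $A$ and $Y$, giving the action of $s$ and $y$, such that
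$$p(A)=0\qquad\text{and}\qquad AYA=Y^2.$$
\end{lem}
\begin{proof}
Since $sys=s_1(s_1s_2s_1)$ and $y^2=s_1(s_2s_1s_2)$, the braid relation is equivalent to $sys=y^2$. Multiplying on the right by $y$ turns this into $x^2=y^3$, and so $z$ commutes with $x$ and $y$. Finally $s_2=ysy^{-1}$, so the relation $p(s_2)=0$ follows from $p(s)=0$.
\end{proof}

The following reduction is essentially in \cite{Ma2}, \S2. It relies on two theorems about a commutative noetherian ring $R$:
\begin{itemize}[leftmargin=0.6cm]
\item (Grothendieck; see \cite{We}, theorem II.7.8.) If $R$ is regular, the natural maps from $K_0(R)$ to $K_0(R[t])$ and to $K_0(R[t^{\pm1}])$ are isomorphisms.
\item (Bass \cite{Ba}; see \cite{We}, theorem I.1.3.) A finitely generated stably free $R$-module is free if its rank exceeds the Krull dimension of $R$.
\end{itemize}

\begin{prop}\label{red}
If the $S$-module $\tilde H_k$ is finitely generated and projective, then theorem \ref{main} holds for $H_k$.
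\end{prop}
\begin{proof}
As $S$ is free of finite rank over $R_k$, the module $\tilde H_k$ is finitely generated and projective over $R_k$. It is a direct sum of $k!$ copies of $H_k$, so the same is true of $H_k$. Since $R_k$ is a domain, the rank of $H_k$ can be read off from any specialization. The one given by $p(X)=X^k-1$ turns $H_k$ into $\ZZ W_k$, and hence the rank is $|W_k|$. Grothendieck's theorem gives $K_0(R_k)=K_0(\ZZ)=\ZZ$, so $H_k$ is stably free. It is free by Bass' theorem, because $|W_k|>k+1=\dim R_k$.
\end{proof}

\section{The finite generation of $\tilde H_k$}
\label{fin}
\indent

Let $T$ be the central $S$-subalgebra of $\tilde H_k$ generated by $z$ and $z^{-1}$. Following Etingof and Rains, we show first that $\tilde H_k$ is finitely generated over $T$, and then that $T$ is finitely generated over $S$, as modules.

The group $\bar B=B_3/\langle z\rangle=\langle x,y\mid x^2=y^3=1\rangle$ has an automorphism $r$ of order 2 that inverts $x$ and $y$. In the semidirect product $\Gamma=\bar B\rtimes\langle r\rangle$, the elements $r_1=xr$, $r_2=r$ and $r_3=ry^{-1}$ are involutions, and
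$$r_1r_2=x,\qquad r_3r_2=y,\qquad r_1r_3=s.$$
Thus $(r_1r_2)^2=(r_2r_3)^3=1$, and the elements of $\bar B$ are exactly the values of the words of even length in $r_1,r_2,r_3$. Moreover $r_1sr_1=s^{-1}$, so every conjugate of $s^{\pm1}$ in $\Gamma$ is conjugate in $\bar B$ to $s$ or to $s^{-1}$.

For a word $w$ of even length we put $[w]=Tb\subset\tilde H_k$, where $b\in B_3$ is any lift of the value of $w$. For even $n\geq0$, let $F_n$ be the sum of the $[w]$ over the words of even length at most $n$. Each $F_n$ is a finitely generated $T$-module, and $\tilde H_k$ is their union.

We also read our words in the Coxeter group $C_k$ with three generators and with $m_{12}=2$, $m_{23}=3$, $m_{13}=k$. This group is finite, since $\frac12+\frac13+\frac1k>1$. A \emph{braid move} replaces a subword $r_ir_jr_i\cdots$ of $m_{ij}$ consecutive letters by the word $r_jr_ir_j\cdots$ of the same length. Tits' word property (see \cite{BB}, theorem 3.3.1) says that a word which is not reduced can be transformed by braid moves into a word with two equal adjacent letters.

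\begin{lem}\label{move}
If two words $w$ and $w'$ of even length $n$ differ by a braid move, then $[w]\subset[w']+F_{n-2}$.
\end{lem}
\begin{proof}
For the pairs $\{1,2\}$ and $\{2,3\}$, the two words have the same value in $\Gamma$. Suppose then that
$$w=g\,(r_ir_jr_i\cdots)\,h,\qquad w'=g\,(r_jr_ir_j\cdots)\,h,$$
where $\{i,j\}=\{1,3\}$ and each bracket has $k$ letters. Let $\sigma=g\,r_ir_j\,g^{-1}\in\bar B$. After cancellation, $\sigma^mw'$ is given by a word made of $g$, an alternating word of $|k-2m|$ letters, and $h$. For $0<m<k$ this word has length at most $n-2$, and for $m=k$ it is $w$.

Now $\sigma$ lifts to an element $\tau\in B_3$ conjugate to $s$ or to $s^{-1}$. In $\tilde H_k$ we have $\prod_l(\tau-u_l)=0$ or $\prod_l(\tau-u_l^{-1})=0$, so $\tau^k$ is an $S$-linear combination of $1,\tau,\dots,\tau^{k-1}$. Multiplying on the right by a lift of $w'$ gives the result.
\end{proof}

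\begin{prop}\label{overT}
The $T$-module $\tilde H_k$ is finitely generated.
\end{prop}
\begin{proof}
Let $n$ be even and larger than the length of the longest element of $C_k$. A word $w$ of length $n$ is not reduced, so braid moves lead from it to a word $w'$ with two equal adjacent letters. Then $[w']\subset F_{n-2}$, and repeated use of lemma \ref{move} gives $[w]\subset F_{n-2}$. Hence $F_n=F_{n-2}$ for all such $n$.
\end{proof}

It remains to control the powers of $z$.

\begin{thm}\label{fg}
The $S$-module $\tilde H_k$ is finitely generated.
\end{thm}
\begin{proof}
Suppose that $N$ elements generate $\tilde H_k$ over $T$, and put
$$f(X)=\prod_{\mu}\big(X^{\deg\mu}-\mu^6\big)\in S[X],$$
where $\mu$ runs over the monomials in $u_1,\dots,u_k$ of degrees $1,\dots,N$. Let $\pp$ be a prime ideal of $T$, with residue field $K$. Since $\tilde H_k$ is a faithful and finitely generated $T$-module, the $K$-algebra $\tilde H_k\otimes_TK$ is non-zero; let $n\leq N$ be its dimension. The left multiplications by $s_1$ and $s_2$ on it are conjugate, and their eigenvalues are among the images of the $u_i$. Their common determinant is therefore the image of a monomial $\mu$ of degree $n$. Taking determinants in $z=(s_1s_2)^3$, we get $z^n=\mu^6$ in $K$.

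Thus $f(z)$ lies in every prime ideal of $T$, and $f(z)^m=0$ for some $m\geq1$. The polynomial $f^m$ is monic and its constant term is a unit, so $T=S[z,z^{-1}]$ is a finitely generated $S$-module. We conclude by proposition \ref{overT}.
\end{proof}

\section{The deformations of the regular representation}
\label{def}
\indent

We now show that $\tilde H_k$ is projective. All that we need to know about the braid relation is contained in the following two identities.

\begin{lem}\label{trace}
Let $A,Y,C,N,N'$ be square matrices of the same size over a commutative ring.
\begin{itemize}[leftmargin=0.8cm]
\item[(i)] The expression $\tr\big(N'(ANA-YN-NY)\big)$ is symmetric in $N$ and $N'$.
\item[(ii)] If $CA=AC$, then $\tr\big((CY-YC)(AYA-Y^2)\big)=0$.
\end{itemize}
\end{lem}
\begin{proof}
The expression in (i) equals $\tr(N'A\,NA)-\tr\big(Y(NN'+N'N)\big)$, and both terms are symmetric. For (ii), we have $\tr(CY\,Y^2)=\tr(YC\,Y^2)$ and
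$$\tr(CY\,AYA)=\tr(AC\,YAY)=\tr(CA\,YAY)=\tr(YC\,AYA).\qedhere$$
\end{proof}

We fix a maximal ideal $\mm$ of $S$, and we denote reduction modulo $\mm$ by a bar. Let $F=S/\mm$, and let $V=\tilde H_k/\mm\tilde H_k$ be the regular representation of the specialized algebra. By theorem \ref{fg} it has finite dimension over $F$. Let $\alpha,\beta\in\End_F(V)$ be the left multiplications by $s$ and $y$. Linearizing the equation $\alpha\beta\alpha=\beta^2$ with respect to $\beta$, we obtain the map
$$L:\End_F(V)\rightarrow\End_F(V),\qquad L(\eta)=\alpha\eta\alpha-\beta\eta-\eta\beta.$$

\begin{lem}\label{image}
Let $\delta\in\End_F(V)$. If $\tr\big((\gamma\beta-\beta\gamma)\delta\big)=0$ for every $\gamma\in\End_F(V)$ commuting with $\alpha$, then $\delta$ lies in the image of $L$.
\end{lem}
\begin{proof}
By lemma \ref{trace}(i), $L$ is self-adjoint for the non-degenerate symmetric form $(\xi,\eta)\mapsto\tr(\xi\eta)$. Its image is therefore the orthogonal of its kernel. So it is enough to write every $\eta\in\ker L$ as $\gamma\beta-\beta\gamma$, with $\gamma$ commuting with $\alpha$. Since $L(\eta)=0$, the automorphisms
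$$\begin{pmatrix}\alpha&0\\0&\alpha\end{pmatrix},\qquad\begin{pmatrix}\beta&\eta\\0&\beta\end{pmatrix}$$
of $V\oplus V$ satisfy the relations of lemma \ref{pres}. They make $V\oplus V$ a module over $\tilde H_k/\mm\tilde H_k$, and the second projection is a surjective morphism onto $V$. As $V$ is a free module over this algebra, the projection has a section $v\mapsto(\gamma v,v)$ that is a morphism of modules. Compatibility with $s$ and with $y$ reads $\alpha\gamma=\gamma\alpha$ and $\beta\gamma+\eta=\gamma\beta$.
\end{proof}

Next we lift $\alpha$ to $S$, together with its centralizer. This is the reason for splitting $p$.

\begin{lem}\label{lifts}
There are a free $S$-module $M$ of finite rank, an identification $M/\mm M=V$ and a lift $A\in\End_S(M)$ of $\alpha$, such that
\begin{itemize}[leftmargin=0.8cm]
\item[(i)] $p(A)=0$;
\item[(ii)] every $\gamma\in\End_F(V)$ commuting with $\alpha$ lifts to some $C\in\End_S(M)$ commuting with $A$.
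\end{itemize}
\end{lem}
\begin{proof}
View $V$ as an $F[X]$-module through $\alpha$. Its invariant factors form a chain of divisors of $\bar p=\prod_i(X-\bar u_i)$. Hence they are the reductions of a chain $q_1\mid q_2\mid\dots\mid q_l\mid p$ in $S[X]$, in which each $q_j$ is a product of some of the $X-u_i$. We take $M=\bigoplus_jS[X]/(q_j)$, and for $A$ the multiplication by $X$. Then (i) is clear.

For (ii), it is enough to lift each morphism of $F[X]$-modules $F[X]/(\bar q_i)\rightarrow F[X]/(\bar q_j)$. Such a morphism is the multiplication by a polynomial, which is arbitrary if $i\geq j$ and is a multiple of $\bar q_j/\bar q_i$ if $i<j$. We lift this polynomial arbitrarily in the first case, and to a multiple of $q_j/q_i$ in the second. Multiplication by the lift is a well-defined morphism $S[X]/(q_i)\rightarrow S[X]/(q_j)$.
\end{proof}

We keep $M$ and $A$ fixed, and we write $E=\End_S(M)$, so that $E/\mm E=\End_F(V)$. Only $\beta$ remains to be lifted.

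\begin{prop}\label{lifty}
For every $n\geq1$ there is a lift $Y\in E$ of $\beta$ such that $AYA-Y^2\in\mm^nE$.
\end{prop}
\begin{proof}
For $n=1$ any lift will do. Suppose that $Y$ is a lift with $D:=AYA-Y^2\in\mm^nE$. Choose elements $t_i\in\mm^n$ whose classes form an $F$-basis of $\mm^n/\mm^{n+1}$, and write
$$D\equiv\sum_it_iD_i\pmod{\mm^{n+1}E},\qquad D_i\in E.$$
Let $\gamma$ commute with $\alpha$, and let $C$ be a lift of $\gamma$ commuting with $A$. By lemma \ref{trace}(ii),
$$0=\tr\big((CY-YC)D\big)\equiv\sum_it_i\tr\big((CY-YC)D_i\big)\pmod{\mm^{n+1}}.$$
The classes of the $t_i$ are linearly independent, so $\tr\big((\gamma\beta-\beta\gamma)\bar D_i\big)=0$ for all $i$. By lemma \ref{image} there are $N_i\in E$ with $\bar D_i=L(\bar N_i)$. Then $Y'=Y-\sum_it_iN_i$ is again a lift of $\beta$, and since $2n\geq n+1$ we have
$$AY'A-Y'^2\equiv\sum_it_i\big(D_i-(AN_iA-YN_i-N_iY)\big)\equiv0\pmod{\mm^{n+1}E}.\qedhere$$
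\end{proof}

These deformations of $V$ leave no room for linear relations in $\tilde H_k$.

\begin{thm}\label{proj}
The $S$-module $\tilde H_k$ is projective.
\end{thm}
\begin{proof}
Since $S$ is noetherian and $\tilde H_k$ is finitely generated, it suffices to show that the localization $(\tilde H_k)_\mm$ is free over $S_\mm$, for our arbitrary maximal ideal $\mm$. Choose $h_1,\dots,h_d\in\tilde H_k$ whose images form a basis of $V$. They generate $(\tilde H_k)_\mm$, by Nakayama's lemma. Consider a linear relation between them. After clearing denominators, we may assume that it is an equality $\sum_ic_ih_i=0$ in $\tilde H_k$, with $c_i\in S$.

Let $n\geq1$, and let $Y$ be as in proposition \ref{lifty}. The module $M_n=M/\mm^nM$ is free of rank $d$ over the local ring $S/\mm^n$. The endomorphisms $A$ and $Y$ are invertible on it, because they are invertible modulo $\mm$. By lemma \ref{pres} they make $M_n$ an $\tilde H_k$-module, whose reduction modulo $\mm$ is $V$. Let $v\in M_n$ be a lift of $1\in V$. The vectors $h_1v,\dots,h_dv$ reduce to a basis of $V$, so they form a basis of $M_n$. From $\sum_ic_ih_iv=0$ we deduce that every $c_i$ lies in $\mm^n$. This holds for all $n$, and $\bigcap_n\mm^n=0$ in the noetherian domain $S$ by Krull's intersection theorem. Hence all the $c_i$ are zero.
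\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Theorems \ref{fg} and \ref{proj} provide the hypothesis of proposition \ref{red}.
\end{proof}

\begin{rem}
\mbox{}
\begin{enumerate}[leftmargin=0.6cm]
\item When 6 is invertible, $AYA-Y^2$ is the gradient of the function $Y\mapsto\frac12\tr\big((AY)^2\big)-\frac13\tr(Y^3)$. Lemma \ref{trace} then expresses the symmetry of the Hessian of this function, and its invariance under conjugation by the centralizer of $A$. The identities themselves have no denominators, which is why no characteristic needs separate treatment.
\item The proof shows that a basis exists, but it does not produce one. Explicit bases can be found in \cite{Ch} and \cite{CCPP}.
\end{enumerate}
\end{rem}

\end{document}
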